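\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\fq}{\FF_q}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\fix}{fix}
\newcommand{\PSigL}{\mathrm{P\Sigma L}}
\newcommand{\GamL}{\mathrm{\Gamma L}}

\title{\scshape Even Sets on Algebraic Curves:\\ The Five Families of Algebraic Hyperovals}
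\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 The smallest even sets of a projective space of even order are cylinders over hyperovals, so the remaining obstacle to listing them is the classification of the hyperovals of $\PG(2,q)$.
 We carry out this classification for the hyperovals that come from algebraic curves.
 Let $q \geq (2d)^{13}$ be a power of $2$, and let $S$ be an even set of $\PG(2,q)$ with all but at most $q/(4d)$ of its points on an irreducible curve of degree $d$.
 We show that $S$ is one of the following:
 \begin{enumerate}
  \item a translation hyperoval, in which case $d$ is a power of $2$;
  \item a Segre, Payne or Adelaide hyperoval, in which case $d=6$;
  \item a Subiaco hyperoval, in which case $d=10$.
 \end{enumerate}
 All five families occur.
 No assumption is made on the equation, the genus, the singularities or the symmetries of the curve.
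 Earlier results of this kind, including the solution of the Segre--Bartocci conjecture, concern graphs of polynomials, among which only the first two families appear.
\end{abstract}

\section{Introduction}

\subsection{Even sets and hyperovals}

Let $q=2^h$.
An \emph{even set} of $\PG(n,q)$ is a non-empty point set having an even number of points on each line.
These sets are the supports of the non-zero words in the dual of the binary code of points and lines.
An even set of $\PG(2,q)$ has at least $q+2$ points, and it is a \emph{hyperoval} if equality holds.
An \emph{oval} is a set of $q+1$ points, no three collinear.
By Qvist's theorem, the lines meeting an oval in one point are the lines through a fixed point, its \emph{nucleus}, and adding the nucleus yields a hyperoval \cite[Chapter 8]{Hir}.

Adriaensen showed that hyperovals govern the smallest even sets in every dimension.

\begin{thm}[{\cite{Adr}}]
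 \label{Thm:Adr}
 An even set of minimum size in $\PG(n,q)$ is a cylinder whose vertex is an $(n-3)$-space and whose base is a hyperoval.
\end{thm}

As is pointed out in \cite{Adr}, this description is only as explicit as our knowledge of hyperovals.
Their classification is a problem that goes back to Segre, and it has been solved only for $q\leq 64$ \cite{Van}.
The known infinite families are the translation, Segre, Payne \cite{Pay}, Subiaco \cite{CPPR} and Adelaide \cite{COP} hyperovals, and those of Glynn \cite{Gly} and Cherowitzo \cite{Che}.

\subsection{Hyperovals on algebraic curves}

Five of these families consist of the rational points of a curve, together with a nucleus.
To describe them, identify the affine plane with $\FF_{q^2}$, write $\bar Z=Z^q$, and let $U=\{s\in\FF_{q^2} : s\bar s=1\}$.

\begin{ex}
 \label{Ex}
 Each of the following curves traces out an oval of $\PG(2,q)$.
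 \begin{enumerate}
  \item The curve $(s^{2^k}:s:1)$, $s\in\fq\cup\{\infty\}$, where $\gcd(k,h)=1$.
  It gives a \emph{translation hyperoval}.
  For $k=1$ it is a conic.
  \item The sextic $(s^6:s:1)$, $s\in\fq\cup\{\infty\}$, where $h$ is odd.
  It gives the \emph{Segre hyperoval}.
  \item The sextic $Z=s+s^3+s^{-3}$, $s\in U$.
  It gives the \emph{Payne hyperoval} if $h$ is odd, and the \emph{Adelaide hyperoval} if $h$ is even.
  \item The curve $Z=s/(1+\alpha s^5+\alpha^{-1}s^{-5})$, $s\in U$, of degree $10$, where $\alpha\in U$.
  It gives a \emph{Subiaco hyperoval}.
  A vanishing denominator stands for the point at infinity in the direction $s$.
 \end{enumerate}
 The description (3) is due to Fisher and Schmidt \cite{FS}, and (4) to Abdukhalikov \cite{Abd17,Abd19}.
\end{ex}

Do other curves produce hyperovals?
Segre and Bartocci \cite{SB} conjectured that the graph of a fixed monomial $x^d$ does so for infinitely many $q$ only if $d=6$ or $d$ is a power of $2$.
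This was proved by Hernando and McGuire \cite{HM}, and again by Zieve \cite{Zie}.
Recall that a polynomial is an \emph{o-polynomial} if its graph, together with $(1:0:0)$ and $(0:1:0)$, is a hyperoval.
To our knowledge, the strongest result so far is that of Caullery and Schmidt.

\begin{thm}[{\cite{CS}}]
 \label{Thm:CS}
 An o-polynomial of $\fq$ of degree less than $\frac12q^{1/4}$ is equivalent to $x^6$ or to some $x^{2^k}$.
\end{thm}

Graphs of polynomials are very special curves, and the Payne, Adelaide and Subiaco hyperovals are outside the scope of these results.

\subsection{New results}

\subsubsection{The classification}

We answer the question for arbitrary irreducible curves.
It is not necessary to start from a hyperoval: any even set will do.

\begin{thm}
 \label{Thm:Main}
 Let $C$ be an irreducible plane curve of degree $d$ over $\fq$, where $q\geq(2d)^{13}$ is even.
 Let $S$ be an even set of $\PG(2,q)$ with $|S\setminus C|\leq q/(4d)$.
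 Then $C$ is projectively equivalent over $\fq$ to a curve from Example \ref{Ex}, and $S$ is the associated hyperoval.
 In particular, $S$ is a translation, Segre, Payne, Adelaide or Subiaco hyperoval.
\end{thm}

Thus no other hyperoval, known or unknown, lies on an irreducible curve of degree at most $\frac12q^{1/13}$.
The same holds for every even set with more than $q+2$ points, for instance for every KM-arc.

\begin{rmk}
 We have not optimised the exponent $13$, and for graphs of polynomials Theorem \ref{Thm:CS} allows larger degrees.
 Theorem \ref{Thm:Main} does not cover hyperovals that are spread over several components of a reducible curve.
 Its proof uses the classification of the finite $2$-transitive groups, and hence that of the finite simple groups.
\end{rmk}

\subsubsection{Exceptional curves}

Let $C$ be an absolutely irreducible plane curve of degree $d\geq3$ over $\fq$, and let $\KK$ be the algebraic closure of $\fq$.
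The generic line $y=mx+b$ meets $C$ in $d$ distinct points.
Let $A$ and $G$ be the Galois groups of these points over $\fq(m,b)$ and $\KK(m,b)$, respectively.
Then $G$ is normal in $A$, and the quotient is generated by the coset $\sigma G$ of the elements that act on the constants as $c\mapsto c^q$.
We call it the \emph{Frobenius coset}.

\begin{df}
 The curve $C$ is \emph{exceptional} if every element of the Frobenius coset fixes at most two of the $d$ points.
\end{df}

Theorem \ref{Thm:Main} splits into two statements, of which the second is the substantial one.
In both, $C$ is as above and $q\geq(2d)^{13}$ is even.

\begin{thm}
 \label{Thm:Reduction}
 Suppose that $S$ is an even set with $|S\setminus C|\leq q/(4d)$.
 Then $C$ is exceptional, the centres of its rational branches form an oval, and $S$ consists of this oval and its nucleus.
\end{thm}

\begin{thm}
 \label{Thm:Curves}
 If $C$ is exceptional, then it is projectively equivalent over $\fq$ to a curve from Example \ref{Ex}.
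\end{thm}

\subsubsection{Rational functions and higher dimensions}

The first consequence takes the Segre--Bartocci conjecture from monomials to rational functions.

\begin{crl}
 \label{Crl:Rational}
 Suppose that an o-polynomial of $\fq$ agrees with a rational function of degree $n$ wherever the latter is defined, and that $q\geq(2n+2)^{13}$.
 Then it defines a translation or Segre hyperoval.
\end{crl}

The second makes Theorem \ref{Thm:Adr} explicit for even sets on hypersurfaces.

\begin{crl}
 \label{Crl:Cylinder}
 Suppose that an even set of minimum size in $\PG(n,q)$ lies on an irreducible hypersurface of degree $d$, where $q\geq(2d)^{13}$.
 Then it is a cylinder over a translation, Segre, Payne, Adelaide or Subiaco hyperoval.
\end{crl}

\subsection{Organisation of the paper and proof techniques}

Section \ref{Sec:Reduction} proves Theorem \ref{Thm:Reduction} by counting collinear triples.
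Section \ref{Sec:Tools} determines the candidates for $G$ and studies the projections of $C$.
Section \ref{Sec:Curves} proves Theorem \ref{Thm:Curves}, and Section \ref{Sec:Main} deduces the remaining results.

Counting points on the variety of collinear triples is also the starting point of \cite{HM,CS}.
The passage to a coset of a monodromy group is borrowed from the theory of exceptional covers \cite{FGS,GTZ}, and the group $G$ was studied for general curves by Rathmann \cite{Rat} and Kadets \cite{Kad}.

The key point here is the following.
If $C$ is exceptional, then all of its tangents are concurrent, and non-trivial elements of $G$ have few fixed points.
Together, these facts force the projection of $C$ from its own generic point to have at most two branch points.
Such covers are plentiful in characteristic $2$, because of wild ramification.
However, different branches of $C$ must define compatible Artin--Schreier extensions for every position of the centre of projection, and this determines the curve.

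\section{Proof of Theorem \texorpdfstring{\ref{Thm:Reduction}}{}}
 \label{Sec:Reduction}

In Sections \ref{Sec:Reduction}--\ref{Sec:Curves}, $C$ is absolutely irreducible of degree $d\geq3$, and $q\geq(2d)^{13}$.
A \emph{branch} is a point of the normalisation of $C$, and its \emph{centre} is its image in the plane.
The \emph{multiplicity} of a branch is its intersection number with a general line through its centre, and the branch is \emph{singular} if this exceeds $1$.
We write $\mu_Z$ for the multiplicity of a point $Z$ on $C$, with $\mu_Z=0$ if $Z\notin C$.

The projection $\pi_Z$ from $Z$ is a map of degree $d-\mu_Z$ from the normalisation to the pencil of lines through $Z$.
It is inseparable precisely if all tangents of $C$ pass through $Z$, which happens for at most one point $Z$.

We need two estimates.
The first is Weil's bound for plane curves \cite{AP}, which says that $|C(\fq)|$ differs from $q+1$ by at most $(d-1)(d-2)\sqrt q$.
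The second is due to Cafure and Matera.

\begin{thm}[{\cite[Theorem 7.1]{CM}}]
 \label{Thm:CM}
 An absolutely irreducible affine surface of degree $\delta$ over $\fq$, with $q>6\delta^2$, has at least $q^2-(\delta-1)(\delta-2)q^{3/2}-5\delta^{13/3}q$ rational points.
\end{thm}

\begin{lm}
 \label{Lm:02}
 The group $G$ is $2$-transitive.
 If $C$ is exceptional, then each element of $\sigma G$ has either $0$ or $2$ fixed points.
\end{lm}

\begin{proof}
 The first claim holds because $C\times C$ is irreducible.
 In any action of $A$, the average number of fixed points on $\sigma G$ is the number of $G$-orbits preserved by $\sigma$.
 Hence both $\fix(g)$ and $\fix(g)(\fix(g)-1)$ have average $1$, and $\fix(g)(2-\fix(g))$ has average $0$.
 If $C$ is exceptional, then the last expression is non-negative on $\sigma G$, so it vanishes there.
\end{proof}

\begin{lm}
 \label{Lm:Oval}
 If $C$ is exceptional, then it has $q+1$ rational branches, their centres form an oval, and the projection from the nucleus $N$ of this oval is inseparable.
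\end{lm}

\begin{proof}
 Let $Z$ be a rational point with $\mu_Z\leq1$ and $\pi_Z$ separable.
 The generic line through $Z$ meets $C$ in $d$ distinct points.
 Hence the monodromy group of $\pi_Z$ over $\fq$ embeds in $A$, compatibly with the action on constants.
 The rational branches in a rational fibre of $\pi_Z$ correspond to the orbits of the inertia group $I$ that are preserved by a Frobenius element $\tau$.
 Their number is therefore the average number of fixed points of $\tau I\subseteq\sigma G$ on the $d-\mu_Z$ sheets.

 If $Z\notin C$, this average is at most $2$.
 Every rational line contains such a point $Z$, so it carries at most two rational branches.
 If $Z\in C$, then each element of $\tau I$ fixes $Z$, and by Lemma \ref{Lm:02} exactly one sheet.
 Thus $\pi_Z$ is a bijection from the rational branches to the rational lines through $Z$.
 Such points $Z\in C$ exist by Weil's bound, so there are $q+1$ rational branches.
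 As no three of them lie on a line, their centres are distinct and form an oval.

 For $Z\in C$ as above, $\pi_Z$ maps the branch at $Z$ to the tangent of $C$ at $Z$.
 This tangent therefore contains no other point of the oval, and passes through $N$.
 We find at least $q-d^2>d(d-1)$ points of $C$ whose tangent contains $N$.
 By B\'ezout's theorem the polar of $N$ vanishes identically, so $\pi_N$ is inseparable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Reduction}]
 Suppose that $C$ is not exceptional.
 Then $\sigma$ preserves a $G$-orbit on ordered triples of distinct points.
 This orbit corresponds to an absolutely irreducible component $\Sigma$, defined over $\fq$, of the surface of collinear triples of affine points of $C$.
 That surface is cut out in affine $6$-space by three equations of degree $d$ and one of degree $2$, so $\deg\Sigma\leq2d^3$.
 The triples in $\Sigma$ with a repeated point lie in three proper hyperplane sections.
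 By Theorem \ref{Thm:CM}, the number of ordered triples of distinct collinear points in $C(\fq)$ is at least
 \[
  q^2-4d^6q^{3/2}-101d^{13}q-6d^3q>0.9q^2.
 \]

 On the other hand, put $a=|C(\fq)\setminus S|$ and $a'=|S|-q-2$.
 By Weil's bound, $|C(\fq)|\leq1.01q$ and
 \[
  a+a'=|C(\fq)|+|S\setminus C|-q-2\leq d^2\sqrt q+\frac q{4d}\leq0.26\frac qd.
 \]
 At most $3ad|C(\fq)|$ of our triples have a point outside $S$.
 For $P\in S$ we have $\sum_{\ell\ni P}(|\ell\cap S|-2)=a'$, where all terms are non-negative.
 So at most $da'$ triples inside $S$ start with $P$.
 In total there are at most $3d(a+a')|C(\fq)|<0.8q^2$ triples, a contradiction.

 Thus $C$ is exceptional.
 Let $H$ be the hyperoval provided by Lemma \ref{Lm:Oval}.
 It contains all smooth rational points of $C$, so $|S\setminus H|\leq q/(4d)+d^2$.
 Since $|S|\geq|H|$, the symmetric difference of $S$ and $H$ has at most $2|S\setminus H|<q+2$ points.
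 It meets each line evenly, so it is empty.
\end{proof}

\section{Monodromy and ramification}
 \label{Sec:Tools}

In this section and the next, $C$ is exceptional.
We write $A_1$ and $G_1$ for the stabilisers of a point, and $\gamma$ for the largest number of fixed points of a non-identity element of $G$.

\begin{lm}
 \label{Lm:Groups}
 One of the following holds.
 \begin{enumerate}
  \item[\textnormal{(a)}] $d$ is a power of $2$, and $G_1$ preserves a partition of the other $d-1$ points into an odd number $n\geq3$ of blocks, on which it induces a regular cyclic group.
  \item[\textnormal{(b)}] $d=r+1$ for an odd prime power $r\geq5$, and $\PSL(2,r)\leq G\leq\PSigL(2,r)$.
  Moreover $\gamma\leq\sqrt r+1$, and $\gamma=2$ if $r$ is prime.
 \end{enumerate}
 In both cases $\gamma<d/2$.
\end{lm}

\begin{proof}
 We go through the possibilities for the $2$-transitive group $A$; see \cite[\S7.7]{DM} and \cite[Appendix 1]{Lie}.
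 By exceptionality, no $G$-orbit on ordered triples of distinct points is $A$-invariant.
 In particular $A\neq G$, and $G$ is not $3$-transitive.

 Suppose that $A$ is almost simple.
 Its socle $L$ lies in $G$.
 The last two conditions leave only $\PSL(n,Q)$ with $n\geq3$, $\mathrm{PSU}(3,Q)$, the simple Suzuki and Ree groups, and $\PSL(2,r)$ with $r$ odd, in their natural actions.
 In the first two cases, the triples on a common line form one $L$-orbit, which is $A$-invariant.
 For the Suzuki and Ree groups, each coset of $L$ contains a field automorphism, which fixes at least five points.
 So $L=\PSL(2,r)$.
 It has two orbits on triples, and $G$ must preserve both, which means that $G\leq\PSigL(2,r)$.
 A non-identity semilinear map with three fixed points fixes exactly a proper subline.
 This gives (b), and also $\gamma<d/2$.

 Now suppose that $A$ is affine.
 Fixed point sets are affine subspaces and some have size $2$, so $d=2^k$.
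 We may take $\sigma\in A_1$, the stabiliser of $0$.
 If $A_1\not\leq\GamL(1,d)$, then $A_1$ has a perfect normal subgroup $L\leq G_1$ of one of the following kinds.
 \begin{itemize}
  \item $L$ is $\mathrm{Alt}(6)$ or $\mathrm{Alt}(7)$ with $d=16$, or $G_2(2)'$ with $d=64$.
  As $A\neq G$, the group $A_1$ is $\mathrm{Sym}(6)$ or $G_2(2)$, and $G_1=L$.
  Then $\sigma G_1$ contains an involution, which fixes at least four vectors.
  \item $L$ is $\SL(n,Q)$ with $n\geq3$, $\mathrm{Sp}(2n,Q)$ with $n\geq2$, or $G_2(Q)$.
  Then $L$ is transitive on the ordered bases of all $2$-dimensional subspaces, of the totally isotropic ones, or of the lines of the hexagon, respectively.
  This gives an invariant orbit on triples.
  \item $L=\SL(2,Q)$.
  Since $\sigma$ fixes exactly two vectors, its field automorphism $\theta$ has fixed field $\FF_2$.
  The $L$-orbits on bases are indexed by the determinant $\delta\in\FF_Q^*$, and $\sigma$ acts on them as $\delta\mapsto c\delta^\theta$.
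  This map has a fixed point, which again gives an invariant orbit on triples.
 \end{itemize}
 So $A_1\leq\GamL(1,d)$.
 Let $\ell$ be a prime divisor of $k$.
 Each element of $\sigma G_1$ fixes exactly two vectors, so none is $\FF_{2^\ell}$-linear.
 As $\Gal(\FF_{2^\ell}/\FF_2)$ has prime order, all of $G_1$ is $\FF_{2^\ell}$-linear.
 The fibres of the norm $\FF_d^*\to\FF_{2^\ell}^*$ are then blocks as in (a).
 Finally $\gamma\leq\sqrt d$, and $\gamma=1$ if $d=4$.
\end{proof}

We fix the following notation.
\begin{itemize}
 \item $N=(0:1:0)$ is the nucleus, and $x,y$ are the affine coordinates.
 By Lemma \ref{Lm:Oval}, $x=X^\eps$, where $\eps\geq2$ is a power of $2$ and $X\in\fq(C)$ is separating.
 In particular $dy\neq0$.
 \item $\nu$ is the degree of $X$, so that $d=\eps\nu+\mu_N$.
 \item $P=(x_0,y_0)$ is a generic point of $C$, with coordinates in a large algebraically closed field $\Omega\supset\KK$.
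 \item $G^0\leq G_1$ is the monodromy group of $\pi_P$ over $\Omega$.
 It is transitive on $d-1$ points.
\end{itemize}

We recall some facts on covers of the projective line over $\Omega$.
The branches in a fibre correspond to the orbits of an inertia group, and their ramification indices are the orbit lengths.
An inertia group has a normal Sylow $2$-subgroup with cyclic quotient.
The conjugates of the inertia groups generate the monodromy group.
A non-trivial cyclic cover of odd degree has at least two branch points, and if it has only two, both are totally ramified.

\begin{lm}
 \label{Lm:X}
 No rational branch is centred at $N$, and $X$ maps the rational branches bijectively to $\fq\cup\{\infty\}$.
 Moreover $\nu\neq2$, and if $\nu=3$, then $X$ is a cyclic cover over $\KK$.
\end{lm}

\begin{proof}
 The first sentence says that $N$ is the nucleus of the oval.
 The curve remains exceptional over $\FF_{q^j}$ whenever $j\equiv1\pmod{|A/G|}$, so $X$ is bijective over all these fields.
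 If its monodromy group over $\KK$ were $\mathrm{Sym}(\nu)$ with $\nu\geq2$, then Chebotarev's theorem would give a totally split fibre for large $j$.
\end{proof}

\begin{lm}
 \label{Lm:Branch}
 \begin{enumerate}
  \item The ramification indices of $\pi_P$ over the line $PN$ are $\eps-1$ (once), $\eps$ ($\nu-1$ times), and the multiplicities of the branches at $N$.
  \item At most one point $M\neq N$ is the centre of a singular branch.
  If $M$ exists, it is rational, $\mu_M\geq d-\gamma$, and $\mu_N\leq\gamma$.
  The ramification indices over $PM$ are $1$ ($d-1-\mu_M$ times) and the multiplicities of the branches at $M$.
  \item The map $\pi_P$ is unramified over all other lines.
 \end{enumerate}
\end{lm}

\begin{proof}
 The line $PN$ is a generic line through $N$.
 Away from $N$ it meets $C$ in $\nu$ points, each with multiplicity $\eps$, and $P$ is one of them.
 This proves (1).
 Since $x$ is a square, a non-singular branch with centre $Z\neq N$ has tangent $ZN$.
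 So it is unramified unless $Z\in PN$.

 Let $M\neq N$ be the centre of a singular branch.
 Then $PM$ is a generic line through $M$ and $\pi_M$ is separable, which gives the indices in (2).
 The inertia group over $PM$ is non-trivial and fixes at least $d-\mu_M$ points, counting $P$.
 Hence $\mu_M\geq d-\gamma>d/2$.
 The multiplicities of two distinct points add up to at most $d$, and the remaining claims follow.
\end{proof}

We write $I_N$ and $I_M$ for inertia groups of $\pi_P$ over $PN$ and $PM$.
If $M$ exists, we choose coordinates over $\fq$ with $M=(1:0:0)$, so that $y$ has degree $d-\mu_M$.

In case (b) of Lemma \ref{Lm:Groups}, we identify the $d$ points with $\FF_r\cup\{\infty\}$.
Then
\[
 G=\PSL(2,r)\rtimes\langle\phi\rangle,\qquad G_1=\FF_r\rtimes(T\rtimes\langle\phi\rangle),
\]
where $T$ is the group of non-zero squares, and $\phi:z\mapsto z^{r_0}$ has order $e$, with $r=r_0^e$.
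Note that $G_1$ is solvable and has a normal $2$-complement.

\begin{lm}
 \label{Lm:G0}
 In case \textnormal{(b)}, $G^0$ maps onto $G/\PSL(2,r)$.
 If $e$ is a power of $2$, then $G^0=G_1$.
\end{lm}

\begin{proof}
 Let $Y$ be the field generated over $\KK$ by the points of $C$ on the generic line.
 Let $P_1$ and $P_2$ be the points labelled $\infty$ and $0$.
 The fixed field of $G_1$ is $\KK(P_1)(m)$.
 Hence $G^0$ is normal in $G_1$ with quotient $\Gal(K_1/\KK(P_1))$, where $K_1$ is the algebraic closure of $\KK(P_1)$ in $Y$.

 Let $\chi$ be a homomorphism from $G_1$ onto a group $\mathbb Z/\ell$ of prime order that vanishes on $G^0$.
 It defines a cyclic cover $C'$ of $C$.
 Let $\chi'$ be its conjugate under $z\mapsto-1/z$, which swaps $P_1$ and $P_2$.
 As $C'\times C'$ is irreducible, $\chi$ and $\chi'$ are linearly independent on $\Gal(Y/\KK(P_1,P_2))=T\rtimes\langle\phi\rangle$.

 If $G^0$ did not map onto $G/\PSL(2,r)$, we could choose a $\chi$ that extends to $G$, and then $\chi'=\chi$.
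 In general, $\chi'=-\chi$ on $T$ and $\chi'(\phi)=\chi(\phi)$.
 If $e$ is a power of $2$, then $2\chi(\phi)=0$, so $\chi'=-\chi$.
 In that case no $\chi$ exists, and $G^0=G_1$.
\end{proof}

The next lemma is our tool for comparing wildly ramified branches.

\begin{lm}
 \label{Lm:AS}
 Let $B\in E=\Omega((1/u))$ have leading term $cu^2$, and let $\lambda u^{2-j}\neq0$ be its highest term of odd degree.
 Then $E$ is generated over $\Omega((1/B))$ by a root of $z^2+z=f(B)$, where $f$ is a polynomial with leading term
 \[
  c^{2-j}\lambda^{-2}B^j.
 \]
 This term is determined by the extension of $\Omega((1/B))$.
\end{lm}

\begin{proof}
 After scaling $B$ we may assume that $c=1$.
 We compute modulo $\{z^2+z: z\in E\}$, a group that contains $\Omega[[1/u]]$.
 For $a\in\Omega^*$ and $i\geq1$, the series $a^2B^i$ is the square of a series with leading term $au^i$, plus terms of odd degree at most $2i-j$.
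 For $i<j$, it is therefore congruent to $au^i$ plus lower terms.
 For $i=j$, it is congruent to $(a+a^2\lambda)u^j$ plus lower terms, and this coefficient vanishes for $a=1/\lambda$.
 Hence we can add multiples of $B^{j-1},\dots,B$ to $\lambda^{-2}B^j$ and obtain $f(B)\equiv0$.
 Since $j$ is odd, Artin--Schreier theory shows that $z^2+z=f(B)$ is irreducible over $\Omega((1/B))$, and that the leading term of $f$ is an invariant.
\end{proof}

\begin{lm}
 \label{Lm:Eps}
 In case \textnormal{(b)}, $(\eps,\nu)$ is $(2,1)$, $(2,3)$ or $(4,1)$.
 If $r=5$, then $\eps=2$.
\end{lm}

\begin{proof}
 Let $O=(x_1,y_1)$ be a generic point of the plane, and let $I\leq G$ be an inertia group of $\pi_O$ over $ON$.
 It has $\nu$ orbits of length $\eps$ that correspond to the affine points $Q$ of $C$ on $ON$.
 At such a point, $\xi=X+X(Q)$ is a local parameter.
 The coordinate $B=(y+y_1)/(x+x_1)$ on the pencil satisfies
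 \begin{equation}
  \label{Eq:Tangent}
  B\xi^\eps=y(Q)+y_1+\lambda_Q\xi+\cdots,\qquad\text{where }\lambda_Q=\frac{dy}{dX}(Q)\neq0.
 \end{equation}
 If $\xi'\neq\xi$ is a conjugate of $\xi$ over $\Omega((1/B))$, then (\ref{Eq:Tangent}) shows that $B(\xi+\xi')^{\eps-1}$ is a unit.
 As $B$ has a pole of order $\eps$, the degree of $\xi'$ over $\Omega((\xi))$ is divisible by $\eps-1$.
 So $I$ is $2$-transitive on each of the $\nu$ orbits.

 Suppose that $\eps\geq4$.
 The group that $I$ induces on such an orbit is solvable, so its derived subgroup contains an elementary abelian group of order $\eps$.
 The derived subgroup of $I$ lies in $\PSL(2,r)$, whose Sylow $2$-subgroups are dihedral.
 Hence $\eps=4$.
 If $\nu\geq2$, then the same computation for $\pi_P$, at a point $Q\neq P$, gives a section of $G_1$ that is $2$-transitive of degree $4$.
 This is impossible, as $G_1$ has a normal $2$-complement.
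 Also $r\neq5$, since the subgroups of $\PSL(2,5)$ of order divisible by $12$ are transitive on six points.

 Now let $\eps=2$ and $\nu\geq2$.
 By Lemma \ref{Lm:AS}, the quadratic extension at $Q$ has invariant $(y(Q)+y_1)\lambda_Q^{-2}B$.
 These invariants are distinct, because the values $y(Q)$ are distinct and $y_1$ is transcendental over $\KK(x_1)$.
 So $I$ has at least $\nu$ subgroups of index $2$.
 A non-identity element of $I_0=I\cap\PSL(2,r)$ fixes at most two points, so $I_0$ acts faithfully on the union of any two of the $\nu$ orbits.
 If $|I_0|=4$, then each of these orbits is fixed pointwise by a different involution of $I_0$.
 Otherwise $|I_0|\leq2$, and $I$ is generated by two elements.
 In both cases $\nu\leq3$, and Lemma \ref{Lm:X} gives $\nu=3$.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{Thm:Curves}}{}}
 \label{Sec:Curves}

Recall that $\pi_P$ has either one or two branch points, depending on whether $M$ exists.

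\begin{lm}
 \label{Lm:Affine}
 In case \textnormal{(a)}, $C$ is a curve from Example \ref{Ex} \textnormal{(1)}.
\end{lm}

\begin{proof}
 The blocks show that $\pi_P$ factors through a cyclic cover of odd degree $n\geq3$.
 So $M$ exists, and all ramification indices over $PN$ and $PM$ are divisible by $n$.
 By Lemma \ref{Lm:Branch}, $\nu=1$ and $\mu_M=d-1$.
 Then $\mu_N\leq1$, and since $d=\eps+\mu_N$ is even, $\mu_N=0$ and $\eps=d$.
 Both $X$ and $y$ have degree $1$, and their pole is the unique branch on the line $MN$.
 After an affine change of $y$ we obtain $x=y^d$.
 Writing $d=2^k$, the line $x=y$ contains $2^{\gcd(k,h)}$ affine rational points of $C$, so $\gcd(k,h)=1$.
\end{proof}

\begin{lm}
 \label{Lm:Two}
 In case \textnormal{(b)}, if $M$ exists, then $C$ is a curve from Example \ref{Ex} \textnormal{(2)} or \textnormal{(3)}.
\end{lm}

\begin{proof}
 \noindent{\it Step 1: We have $r=5$, $(\eps,\nu)=(2,3)$ and $N\notin C$.}

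 By Lemmas \ref{Lm:Branch} and \ref{Lm:Eps}, $r+1=\eps\nu+\mu_N\leq6+\gamma$.
 Hence $r\in\{5,7,9\}$, and if $r\neq5$, then $(\eps,\nu)=(2,3)$ and $\mu_N=\gamma$.
 If $r=7$, then $|G_1|=21$, although $I_N$ has an orbit of length $2$.

 Suppose that $r=9$.
 Then $\mu_N=4$ and $\mu_M=6$.
 The group $I_M$ fixes four of the ten points, so it has order $2$, and $e=2$.
 By Lemma \ref{Lm:G0}, $G^0=\FF_9\rtimes D$, where $D=T\rtimes\langle\phi\rangle$ is dihedral of order $8$.
 Since $I_N$ has an orbit of length $\eps-1=1$, we may assume that $I_N\leq D$.
 No branch at $N$ is rational, so their multiplicities are $2,2$ or $1,1,1,1$.
 In the second case $I_N$ would fix more than $\gamma$ points.
 So its orbits have lengths $1,2,2,2,2$, which forces $I_N=\langle-1\rangle$.
 But then the images of $I_N$ and $I_M$ do not generate the quotient $D/\langle-1\rangle\cong(\mathbb Z/2)^2$ of $G^0$, a contradiction.

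 So $r=5$.
 Then $\eps=2$ and $\mu_N\leq2$, whence $\nu=3$ and $\mu_N=0$.
 The group $G_1$ is dihedral of order $10$, so $I_M$ has order $5$ or $2$.

 \bigskip

 \noindent{\it Step 2: If $|I_M|=5$, then $C$ is Segre's sextic.}

 There is a single branch at $M$, of multiplicity $5$, so $y$ has degree $1$.
 The intersection number of this branch with $MN$ is even, so it is the only branch on $MN$.
 Hence $X$ is a cubic polynomial in $y$, and after affine changes of $x$ and $y$ we have $X=y^3+cy$.
 This polynomial permutes $\fq$ by Lemma \ref{Lm:X}, so $c=0$ and $h$ is odd.
 Thus $x=y^6$.

 \bigskip

 \noindent{\it Step 3: If $|I_M|=2$, then $C$ has genus $0$.}

 There are exactly two branches $M_1,M_2$ of multiplicity $2$ at $M$.
 They cannot both be rational, so they are conjugate.
 Let $R$ be the rational branch on $MN$.
 Since $X$ has degree $3$, it has simple poles at $M_1,M_2,R$.
 In particular, $MN$ meets $M_i$ with intersection number $2$, so $y_i=y(M_i)$ is finite.
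 The function $y$ has degree $6-\mu_M\leq2$, and its only pole is $R$.

 Expand $y$ at $M_i$ in powers of $1/X$, and let $c_iX^{-j_i}$ be the highest term of odd degree.
 Apply Lemma \ref{Lm:AS} to the coordinate $B=(X^2+x_0)/(y+y_0)$ on the pencil through $P$.
 The extension at $M_i$ has invariant
 \[
  c_i^{-2}(y_i+y_0)^{j_i+2}B^{j_i}.
 \]
 The two extensions coincide, because $|I_M|=2$.
 As $y_0$ is transcendental over $\KK$, we conclude that $y_1=y_2$.
 Therefore $y$ has degree $2$ and is unramified at $M_1$ and $M_2$.
 Moreover $\mu_M=4$, and $R$ is non-singular.

 The affine branches are non-singular and $dx=0$, so $dy$ does not vanish at them.
 For the same reason $y/x$ is unramified at $R$, so $dy$ has a double pole there.
 Thus $dy$ has degree $-2$, and $C$ has genus $0$.

 \bigskip

 \noindent{\it Step 4: If $|I_M|=2$, then $C$ is the Payne--Adelaide sextic.}

 Choose a generator $t$ of $\fq(C)$ with its pole at $R$.
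 After affine changes of $t$ and $y$ we have $y=(t+\omega)(t+\bar\omega)$, where $\omega,\bar\omega\in\FF_{q^2}$ are the values of $t$ at $M_1,M_2$ and $\omega+\bar\omega=1$.
 By Lemma \ref{Lm:X}, $X$ is invariant under a group of order $3$, which permutes its three poles.
 In terms of $v=t+\omega$, this group is generated by $v\mapsto1/(v+1)$.
 The function
 \[
  v+\frac1{v+1}+\frac{v+1}v=t+\frac1y+\bar\omega
 \]
 is invariant and has the same poles as $X$.
 So after an affine change of $x$ we have $x=(t+1/y)^2$.

 Substitute $t=(\omega s+\bar\omega)/(s+1)$.
 Then the rational branches correspond to $s\in U$, and $1/y=s+s^{-1}$.
 With $Z=s+s^3+s^{-3}$, we find that
 \[
  (x:y:1)=(\bar\omega^2Z+\omega^2\bar Z:1:Z+\bar Z).\qedhere
 \]
\end{proof}

\begin{lm}
 \label{Lm:One}
 In case \textnormal{(b)}, if $M$ does not exist, then $C$ is a curve from Example \ref{Ex} \textnormal{(4)}.
\end{lm}

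\begin{proof}
 \noindent{\it Step 1: $I_N$ is a Sylow $2$-subgroup of $G_1$, and $r_0-1$ is a power of $2$.}

 The map $\pi_P$ has only one branch point, so $G^0$ has no non-trivial quotient of odd order.
 By Lemma \ref{Lm:G0}, $e$ is a power of $2$ and $G^0=G_1$.
 Since $T/T^{r_0-1}$ is a quotient of $G_1$, the number $r_0-1$ is a power of $2$.
 As $r\geq5$, this implies that $r\equiv1\pmod4$.

 Let $T_2$ be the Sylow $2$-subgroup of $T$, and put $W=T_2\rtimes\langle\phi\rangle$.
 The quotient of $G_1$ by its normal $2$-complement is a $2$-group, generated by the conjugates of the image of $I_N$.
 So $I_N$ maps onto it.
 We may thus assume that $I_N=W\times V$, with $|V|$ odd.
 The group $V$ commutes with $-1\in T_2$ and with $\phi$, so it lies in $\FF_{r_0}^*$ and is trivial.
 Hence $I_N=W$.
 In particular, the odd orbit length $\eps-1$ equals $1$, so $\eps=2$.

 \bigskip

 \noindent{\it Step 2: We have $\nu=1$ and $r\in\{5,9\}$.}

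 Write $|T_2|=t=2^c$.
 If $t=2$, then $r\equiv5\pmod8$ is not a square, so $r=r_0=5$.
 If moreover $\nu=3$, then $\pi_P$ is ramified at only two branches, each with different exponent $2$ by the analogue of (\ref{Eq:Tangent}).
 This contradicts the Riemann--Hurwitz formula, so $\nu=1$.

 Suppose that $t\geq4$.
 Then $W$ has no orbit of length $2$, so $\nu=1$ and $C$ has genus $0$.
 For $g\in W\setminus\{1\}$, let $i(g)$ be the valuation of $g\varpi-\varpi$, where $\varpi$ is a local parameter on the Galois closure of $\pi_P$.
 Let $\operatorname{mov}(g)$ be the number of points of $\FF_r$ moved by $g$.
 The Riemann--Hurwitz formula and the conductor-discriminant formula \cite[Chapter VI]{Ser} give
 \begin{equation}
  \label{Eq:RH}
  \sum_{g\neq1}i(g)\operatorname{mov}(g)=(2r-2)|W|=2et(r-1).
 \end{equation}
 Each $i(g)$ is even, since $i(g)-1$ is the first ramification break of $\langle g\rangle$, which is the break of a quadratic Artin--Schreier extension.
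 From $g^2-1=(g-1)^2$ we get $i(g^2)-1\geq2(i(g)-1)$, and hence $i(g^2)\geq2i(g)$.

 It follows that the numbers $i(g)$ with $g\in T_2\setminus\{1\}$ add up to at least $ct$, and these elements move $r-1$ points each.
 In every other coset of $T_2$, each non-zero point is moved by at least $t-1$ elements.
 So (\ref{Eq:RH}) yields $ct+2(e-1)(t-1)\leq2et$, that is,
 \[
  (c-2)t\leq2e-2.
 \]
 Since $4e$ divides $r-1$, we have $t\geq2e$.
 Therefore $t=4$ and $e\leq2$.
 Together with Step 1, this leaves $r=9$, or $r=25$ and $e=2$.

 If $r=25$, then the four elements of $W\setminus T_2$ move $20,20,24,24$ points.
 With the smallest permitted values of the $i(g)$, the left side of (\ref{Eq:RH}) is $8\cdot24+2\cdot88=368$.
 Any other values give at least $368+2\cdot20=408$.
 The right side is $384$, so $r=9$.

 \bigskip

 \noindent{\it Step 3: A normal form for $C$.}

 Put $n=(r-1)/2\in\{2,4\}$.
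 The orbits of $W$ on $\FF_r^*$ are the squares and the non-squares, so there are two branches at $N$, both of multiplicity $n$.
 By Lemma \ref{Lm:X} they are conjugate.
 Choose a generator $s$ of $\FF_{q^2}(C)$ that has its zero and its pole at these branches, and maps the rational branches to $U$.

 The lines of the plane correspond to a $3$-dimensional space of Laurent polynomials in $s$, with exponents between $-n-1$ and $n+1$.
 This space is stable under conjugating the coefficients and inverting $s$.
 As $(\eps,\nu)=(2,1)$, the lines through $N$ correspond to $\langle s,s^{-1}\rangle$.
 Let $g$ be a third basis element, without terms in $s$ and $s^{-1}$.
 The coefficients $\alpha$ and $\alpha'$ of $s^{n+1}$ and $s^{-n-1}$ in $g$ are non-zero.
 From now on we use the coordinates $x=s^2$, $y=sg(s)$ over $\FF_{q^2}$, and again write $P=(x_0,y_0)$.

 The branches with $s\neq0,\infty$ are non-singular, so $dy/ds$ is a monomial.
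 In other words, $g$ has exactly one term of even degree, which we may scale to be $s^j$.
 The different exponents of $\pi_P$ at $s=\infty$ and $s=0$ are then $2n-j$ and $2n+j$.
 If $n=2$, they are equal, because $|W|=2$.
 If $n=4$, the estimates of Step 2, applied to a single orbit, show that both are at least $(8\cdot4+2\cdot12(e-1))/(4e)\geq7$.
 In either case $j=0$.
 Thus
 \[
  g=1+\alpha s^3+\alpha's^{-3}\quad(n=2),\qquad
  g=1+\alpha s^5+\beta s^3+\beta's^{-3}+\alpha's^{-5}\quad(n=4).
 \]
 The line through $P$ and $(x,y)$ has slope and intercept
 \[
  m=\frac{sg+y_0}{s^2+x_0},\qquad b=x_0m+y_0=\frac{s^{-1}g+y_0/x_0}{s^{-2}+1/x_0}.
 \]
 So a computation at $s=\infty$ turns into one at $s=0$ if we replace $(m,x_0,y_0,\alpha,\beta)$ by $(b,1/x_0,y_0/x_0,\alpha',\beta')$.

 \bigskip

 \noindent{\it Step 4: The case $n=2$ does not occur.}

 At $s=\infty$, the series $m$ has leading term $\alpha s^2$ and highest odd term $s^{-1}$.
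 By Lemma \ref{Lm:AS}, this branch has invariant $m^3/\alpha$.
 By symmetry, the other branch has invariant $x_0^3m^3/\alpha'$.
 These must agree since $|W|=2$, but $x_0$ is transcendental over $\KK$.

 \bigskip

 \noindent{\it Step 5: If $n=4$, then $C$ is a Subiaco curve.}

 Let $F$ be the completion of the Galois closure of $\pi_P$ over $PN$.
 It is an extension of $\Omega((1/m))$ with group $W$.
 Let $\mathcal K$ be the additive group of those $\kappa\in\Omega$ for which $z^2+z=\kappa m$ has a root in $F$.
 Since $W$ is generated by two elements, $|\mathcal K|\leq4$.

 At $s=\infty$ we have, for some constant $c_0$,
 \[
  m/\alpha=s^4+\rho s^2+c_0+\alpha^{-1}s^{-1}+O(s^{-2}),\qquad\text{where }\rho=x_0+\beta/\alpha\neq0.
 \]
 By Hensel's lemma, the equation $v^2+\rho v=m/\alpha+c_0$ has a solution
 \[
  v=s^2+(\alpha\rho)^{-1}s^{-1}+O(s^{-2})
 \]
 in $\Omega((1/s))$.
 Hence $\kappa_1=1/(\alpha\rho^2)$ lies in $\mathcal K$.
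 By Lemma \ref{Lm:AS}, $\Omega((1/s))$ is generated over $\Omega((1/v))$ by a root of $z^2+z=f(v)$, with $f$ cubic.
 Replacing the square term of $f$ by its square root, we may write $f(v)=\alpha^2\rho^2v^3+c_1v$.
 As $F$ is Galois and $v+\rho$ is conjugate to $v$, the equation $z^2+z=f(v+\rho)$ also has a root in $F$.
 Up to constants,
 \[
  f(v)+f(v+\rho)=\alpha^2\rho^3(v^2+\rho v)=\alpha\rho^3m.
 \]
 So $\kappa_2=\alpha\rho^3$ lies in $\mathcal K$.
 The analogue of $\kappa_1$ at $s=0$ gives a third element.
 Altogether, $\mathcal K$ contains
 \[
  \kappa_1=\frac{\alpha}{(\alpha x_0+\beta)^2},\qquad
  \kappa_2=\frac{(\alpha x_0+\beta)^3}{\alpha^2},\qquad
  \kappa_3=\frac{\alpha'x_0^3}{(\alpha'+\beta'x_0)^2},
 \]
 and therefore $\kappa_3\in\{\kappa_1,\kappa_2,\kappa_1+\kappa_2\}$.

 View these as rational functions of $x_0$.
 At infinity, $\kappa_3$ has a pole, $\kappa_1$ has a zero, and $\kappa_2$ has a triple pole.
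 So $\kappa_3$ has a triple pole, which means that $\beta'=0$.
 Then $\kappa_3=x_0^3/\alpha'$ is a polynomial, so it equals $\kappa_2$.
 Hence $\beta=0$ and $\alpha\alpha'=1$.
 Stability under conjugation gives $\alpha'=\bar\alpha$, so $\alpha\in U$.
 We conclude that $C$ is the curve $(Z:\bar Z:1)=(s:s^{-1}:1+\alpha s^5+\alpha^{-1}s^{-5})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Curves}]
 By Lemma \ref{Lm:Groups}, one of Lemmas \ref{Lm:Affine}, \ref{Lm:Two} and \ref{Lm:One} applies.
\end{proof}

\section{Proof of Theorem \texorpdfstring{\ref{Thm:Main}}{} and its corollaries}
 \label{Sec:Main}

\begin{proof}[Proof of Theorem \ref{Thm:Main}]
 Since $|S|\geq q+2$, the curve $C$ has more than $d^2$ rational points, so it is absolutely irreducible.
 It is not a line, since the other $q$ lines through a point of $S\cap C$ would each contain a point of $S\setminus C$.
 If $d=2$, then $C$ is a conic.
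 With its nucleus it forms a hyperoval, which equals $S$ by the last paragraph of the proof of Theorem \ref{Thm:Reduction}.
 If $d\geq3$, apply Theorems \ref{Thm:Reduction} and \ref{Thm:Curves}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Crl:Rational}]
 The graph of the rational function is an irreducible curve of degree $d\leq n+1$ that misses at most $n+2$ points of the hyperoval.
 So Theorem \ref{Thm:Main} applies.
 The graph has a point of multiplicity $d-1$.
 The curves in Example \ref{Ex} (3) and (4) have a point of multiplicity exactly $d-2\geq4$, and hence none of multiplicity $d-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Crl:Cylinder}]
 By Theorem \ref{Thm:Adr}, the even set is a cylinder over a hyperoval $H$.
 Choose coordinates in which the vertex is $x_0=x_1=x_2=0$.
 Write the equation $F$ of the hypersurface as a polynomial in $x_3,\dots,x_n$, with coefficients in $\fq[x_0,x_1,x_2]$.
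 Since $d<q$, all coefficients vanish on $H$.
 Since $|H|>d^2$, they have a common factor.
 As $F$ is irreducible, it is a scalar multiple of this factor.
 So $H$ lies on an irreducible curve of degree $d$, and Theorem \ref{Thm:Main} applies.
\end{proof}

\end{document}
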